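\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\DeclareMathOperator{\Succ}{Succ}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Obj}{Obj}
\DeclareMathOperator{\Pun}{Pun}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\Ok}{Ok}
\DeclareMathOperator{\hit}{hit}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Os}{\mathcal{O}^*}
\newcommand{\vin}{\mathsf{in}}
\newcommand{\vout}{\mathsf{out}}
\newcommand{\goal}{\mathsf{goal}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\s}{\mathrm{s}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{Optimal Algorithms for the Constrained Existence of Weak Subgame Perfect Equilibria with $\omega$-Regular Boolean Objectives}
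\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a multiplayer turn-based game on a finite graph, the constrained existence problem asks for a weak subgame perfect equilibrium (weak SPE) in which some prescribed players win and some others lose. Its complexity classes are known for the classical $\omega$-regular objectives. We determine its exact exponential dependence on the number $n$ of players. Up to polynomial factors, the problem can be solved in time $3^n$ for Reachability and Safety objectives, $(k+1)^n$ for Rabin objectives with $k$ pairs, $\max(k,2)^n$ for Streett objectives with $k$ pairs, and $\big(\binom{d-1}{\lfloor (d-1)/2\rfloor}+1\big)^n$ for Muller objectives with $d$ colors. None of these bases can be decreased unless the Strong Exponential Time Hypothesis fails. For fixed $k$ and $d$, the same bases are optimal for SPEs. We also answer a question of Brihaye, Bruy\`ere, Goeminne and Raskin about the parameterization by $n$ alone: the problem is W[P]-complete for Streett objectives, W[P]-complete under Turing reductions for Rabin objectives, and W[SAT]-hard for Muller objectives.
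\end{abstract}

\section{Introduction}

A reactive system made of several components, each with its own specification, can be modeled as an \emph{$n$-player graph game}. Rational behavior in such a game is commonly described by \emph{subgame perfect equilibria} (SPEs), in which no player can gain by deviating after any history. \emph{Weak} SPEs~\cite{BBMR15} only have to resist deviations that change finitely many decisions. With $\omega$-regular objectives both kinds of equilibria always exist~\cite{Ummels06}. The algorithmic question is therefore the \emph{constrained existence problem}: is there an equilibrium whose payoff lies between two given thresholds?

For weak SPEs, Brihaye, Bruy\`ere, Goeminne and Raskin~\cite{BBGR18} proved that this problem is PSPACE-complete for Reachability and Safety objectives, NP-complete for Co-B\"uchi, Parity, Muller, Rabin and Streett objectives, and P-complete for Explicit Muller objectives. The B\"uchi case was later shown to be P-complete~\cite{Goeminne20}. They also proved that the problem is polynomial for each fixed $n$, and that it is fixed parameter tractable. The exponential factor in their stated bounds is at least $16^n$. For Rabin, Streett and Muller objectives, their fixed parameter bound uses the size of the objectives as a second parameter and is doubly exponential in it. They ask whether this second parameter is necessary.

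\paragraph{Main contributions}
We give matching upper and lower bounds for all the intractable cases of this classification.
\begin{itemize}
\item For each class of objectives we find the \emph{optimal base} $\beta$ (Table~\ref{tab:bases}). The problem is solvable in time $\beta^n$ times a polynomial, and under the Strong Exponential Time Hypothesis (SETH) no smaller base is possible (Theorem~\ref{thm:main}). For Reachability and Safety objectives the base is $3$, although there are only $2^n$ payoffs. The reason is that an equilibrium can test both whether the gain of a player is already settled and whether he will win later.
\item The same bases are optimal for \emph{SPEs} with Reachability and Safety objectives, and with Rabin, Streett and Muller objectives of any fixed size (Theorem~\ref{thm:spe}).
\item We show that the \emph{second parameter is necessary}, under standard assumptions (Theorem~\ref{thm:param}). For Rabin and Streett objectives, the problem is fixed parameter tractable in $n$ if and only if $\mathrm{FPT}=\mathrm{W[P]}$. For Muller objectives it is Turing equivalent to a satisfiability problem for branching programs, which is W[SAT]-hard and belongs to W[P].
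\end{itemize}

\paragraph{Related work}
Our algorithms label each vertex with one bit, where~\cite{BBGR18} uses a set of payoffs. Such labelings are not new. They are used for quantitative reachability games in~\cite{BBGRB20}, from which we also take the idea of processing an extended game layer by layer. They are the \emph{requirements} of Brice, Raskin and van den Bogaard~\cite{BRB21,BRB22}, whose negotiation game goes back to~\cite{FP17}. In~\cite{BRB22} the problem for SPEs in parity games is shown to be NP-complete, and fixed parameter tractable in the numbers of players and colors. Brice~\cite{Brice26} recently used a weak negotiation function to prove NP-completeness for weak SPEs in mean-payoff games. Section~\ref{sec:charac} is a Boolean version of these characterizations, and we claim no novelty for it.

Splitting an acceptance condition into Streett conditions is a classical way to test emptiness~\cite{EL87}. Our lower bounds for prefix-independent objectives generalize the reduction of Ummels~\cite{Ummels08} for Nash equilibria in Co-B\"uchi games, which already gives the base $2$ in the last row of Table~\ref{tab:bases}. Grouping variables to reach other bases is a technique of~\cite{LMS18}. Lower bounds in terms of the number of pairs are known for \emph{two-player zero-sum} Rabin games~\cite{CPPST}. Parameterized classes defined by a short guess followed by a logarithmic-space test, as in our Muller case, are studied in~\cite{EST12}.

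\paragraph{Structure of the paper}
Section~\ref{sec:prelim} fixes the definitions and states the problem. Section~\ref{sec:charac} characterizes the outcomes of weak SPEs and SPEs. Section~\ref{sec:time} establishes the optimal running times, and Section~\ref{sec:param} treats the number of players as the only parameter. Section~\ref{sec:conc} lists the questions that remain open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Multiplayer Boolean games}
A \emph{Boolean game} $\G$ consists of a set $\Pi$ of $n$ players, a finite directed graph $(V,E)$ in which each vertex $v$ has a nonempty set $\Succ(v)$ of successors, a partition $(V_i)_{i\in\Pi}$ of $V$, and an \emph{objective} $\Obj_i\subseteq V^\omega$ for each player $i$. Player $i$ \emph{owns} the vertices of $V_i$. \emph{Plays} are infinite paths and \emph{histories} are nonempty finite paths. A play $\rho$ is \emph{won} by $i$ if $\rho\in\Obj_i$, and \emph{lost} by $i$ otherwise. Its \emph{payoff} is the vector in $\{0,1\}^\Pi$ that indicates its winners. We write $\Inf(\rho)$ for the set of vertices that $\rho$ visits infinitely often.

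\begin{defi}[Objectives]
A play $\rho$ satisfies
\begin{itemize}
\item the \emph{Reachability} (resp.\ \emph{Safety}) objective $F\subseteq V$ if it visits (resp.\ avoids) $F$;
\item the \emph{B\"uchi} (resp.\ \emph{Co-B\"uchi}) objective $F\subseteq V$ if $\Inf(\rho)$ meets (resp.\ avoids) $F$;
\item the \emph{Parity} objective $\Omega:V\to\{1,\dots,d\}$ if $\max\Omega(\Inf(\rho))$ is even;
\item the \emph{Muller} objective given by $\Omega:V\to\{1,\dots,d\}$ and an explicit list $\F$ of sets of colors if $\Omega(\Inf(\rho))\in\F$;
\item the \emph{Rabin} objective $(G_j,R_j)_{1\le j\le k}$ if, for some $j$, $\Inf(\rho)$ meets $G_j$ and avoids $R_j$;
\item the \emph{Streett} objective $(G_j,R_j)_{1\le j\le k}$ if it does not satisfy the Rabin objective with these pairs.
\end{itemize}
\end{defi}

As in~\cite{BBGR18}, all players have objectives of the same type, each with his own sets, pairs or coloring. Except for Reachability and Safety, these objectives are \emph{prefix-independent}: changing a finite prefix of a play does not change its payoff.

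\paragraph{Solution concepts}
A \emph{strategy} $\sigma_i$ of player $i$ maps each history ending in a vertex $v\in V_i$ to a successor of $v$. Fix an initial vertex $v_0$ and a profile $\sigma=(\sigma_i)_{i\in\Pi}$. Each history $hv$ from $v_0$ defines a \emph{subgame}, which starts in $v$ and in which a play $\rho$ has the payoff of $h\rho$. The play from $v$ that $\sigma$ produces after $hv$ is a \emph{subgame outcome}. The one produced after $v_0$ is the \emph{outcome} of $\sigma$. A change of strategy of player $i$ is a \emph{profitable deviation} in a subgame if he loses the subgame outcome and wins after the change.

The profile $\sigma$ is an \emph{SPE} if no subgame has a profitable deviation. It is a \emph{weak SPE} if no subgame has a profitable deviation that differs from the original strategy on finitely many histories. A deviation is \emph{one-shot} if it only changes the first move of the subgame. Every SPE is a weak SPE. We use the following known facts.

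\begin{prop}\label{prop:known}
\begin{enumerate}
\item A profile is a weak SPE if and only if no subgame has a profitable one-shot deviation~\cite{BBMR15}.
\item With Reachability objectives, weak SPEs and SPEs coincide~\cite[full version]{BBGR18}.
\item A game with $\omega$-regular objectives has an SPE from every vertex~\cite{Ummels06}.
\item One can decide in polynomial time whether a graph has an infinite path from a given vertex that satisfies a given Streett objective~\cite{EL87}.
\end{enumerate}
\end{prop}

\paragraph{Complexity notions}
We write $|\G|$ for the size of the input and $\Os(f)$ for $f\cdot|\G|^{\mathcal O(1)}$. From SETH~\cite{IP01} we only use the following consequence: for no $\delta>0$ can the satisfiability of CNF formulas $\varphi$ with $N$ variables be decided in time $2^{(1-\delta)N}|\varphi|^{\mathcal O(1)}$.

For parameterized complexity we follow~\cite{FG06}. Reductions are fpt many-one reductions unless we call them Turing reductions. A problem with parameter $n$ is in W[P] if it has a nondeterministic algorithm that runs in time $\Os(f(n))$ and guesses at most $f(n)\log|\G|$ bits, for a computable $f$. Deciding whether a circuit has a satisfying assignment with exactly $m$ true inputs is W[P]-complete with parameter $m$, even for monotone circuits~\cite{ADF95,FG06}. The same problem for propositional formulas is W[SAT]-complete. We have $\mathrm{FPT}\subseteq\mathrm{W[1]}\subseteq\mathrm{W[SAT]}\subseteq\mathrm{W[P]}$.

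\paragraph{Constraint problem}
\begin{defi}[Constraint problem]
The input is a Boolean game $\G$, a vertex $v_0$ and thresholds $x\le y$ in $\{0,1\}^\Pi$. The question is whether some weak SPE from $v_0$ has an outcome whose payoff $p$ satisfies $x\le p\le y$. The \emph{constraint problem for SPEs} is defined in the same way.
\end{defi}

Table~\ref{tab:bases} summarizes our results. B\"uchi and Explicit Muller objectives are omitted, since the problem is polynomial for them.

\begin{table}[ht]
\centering
\caption{Complexity of the constraint problem in terms of the number $n$ of players}\label{tab:bases}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|l|}
\hline
Objectives & Optimal base $\beta$ & Parameter $n$ alone ($k,d$ unbounded)\\ \hline\hline
Reachability, Safety & $3$ & FPT~\cite{BBGR18}\\ \hline
Rabin, at most $k\ge1$ pairs & $k+1$ & W[P]-complete (Turing)\\ \hline
Streett, at most $k\ge1$ pairs & $\max(k,2)$ & W[P]-complete\\ \hline
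Muller, at most $d\ge2$ colors & $\binom{d-1}{\lfloor (d-1)/2\rfloor}+1$ & W[SAT]-hard\\ \hline
Co-B\"uchi, Parity & $2$ & FPT~\cite{BBGR18}\\ \hline
\end{tabular}
\end{table}

\section{Characterization}\label{sec:charac}

Throughout this section the objectives are $\omega$-regular and prefix-independent. We describe the outcomes of equilibria by a set $X$ of vertices whose owners cannot be made to lose.

\begin{defi}[Consistent play and proposal]
Let $X\subseteq V$. A play is \emph{$X$-consistent} if it is won by every player $i$ such that it visits $X\cap V_i$. An \emph{$(X,i)$-proposal} is an $X$-consistent play that is lost by $i$. We denote by $\Pun^\w_i(X)$ the set of vertices from which there is an $(X,i)$-proposal.
\end{defi}

For SPEs, a player must also be punished when he deviates infinitely often.

\begin{defi}[Negotiation game]
The \emph{negotiation game} for $X$ and $i$ is played in rounds by Prover and Challenger. In each round Prover gives an $(X,i)$-proposal from the current vertex, and she loses if there is none. Challenger may accept it, and then Prover wins. Otherwise he chooses a prefix $h$ of the proposal ending in some $v\in V_i$, and a vertex $v'\in\Succ(v)$ from which the next round starts. If there are infinitely many rounds, with prefixes $h_1,h_2,\dots$, Prover wins if and only if $h_1h_2\cdots$ is lost by $i$. We denote by $\Pun^\s_i(X)$ the set of vertices from which Prover has a winning strategy.
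\end{defi}

For $e\in\{\w,\s\}$, let
\[
\Phi^e(X)=\bigcup_{i\in\Pi}\{v\in V_i\mid \Succ(v)\not\subseteq\Pun^e_i(X)\}.
\]
A larger $X$ leaves fewer proposals, so $\Phi^e$ is monotone. Let $X^e$ be its least fixpoint. It is reached from $\emptyset$ in at most $|V|$ iterations.

\begin{thm}[Characterization]\label{thm:charac}
A play is the outcome of a weak SPE (resp.\ an SPE) if and only if it is $X^\w$-consistent (resp.\ $X^\s$-consistent). In particular, such a play exists from every vertex.
\end{thm}

\begin{proof}
Let $\sigma$ be a weak SPE and $e=\w$, or an SPE and $e=\s$. Suppose that all subgame outcomes of $\sigma$ are $X$-consistent, as is the case for $X=\emptyset$. We show that they are all $\Phi^e(X)$-consistent. By iteration they are then $X^e$-consistent.

Suppose that a subgame outcome is lost by $i$ and visits $v\in V_i$, after a history $hv$. Then $i$ loses the subgame outcome after $hv$. Let $v'\in\Succ(v)$. As moving to $v'$ is not profitable, $i$ loses the subgame outcome after $hvv'$, and so $v'\in\Pun^\w_i(X)$. If $\sigma$ is an SPE, then $i$ loses every continuation of $hv$ in which the other players follow $\sigma$. Prover therefore wins from $v'$ by always proposing the subgame outcome after the current history, and $v'\in\Pun^\s_i(X)$. In both cases $v\notin\Phi^e(X)$, as required.

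Together with Proposition~\ref{prop:known}(3), this shows that an $X^e$-consistent play exists from every vertex.

Conversely, let $X=X^e$ and let $\rho$ be $X$-consistent. We define a profile in which the players follow a current \emph{plan}, initially $\rho$. When the owner $i$ of a vertex $v$ leaves the plan by moving to $v'$, the plan is replaced by an $X$-consistent play from $v'$, given by the first of the following rules that applies.
\begin{itemize}
\item If $e=\s$ and the plan is a proposal in an ongoing negotiation game against $i$, we treat the deviation as a move of Challenger and take the next proposal of Prover.
\item If $v\notin X$, then $v'\in\Pun^e_i(X)$. For $e=\w$ we take any $(X,i)$-proposal from $v'$. For $e=\s$ we start a new negotiation game against $i$ from $v'$, in which Prover follows a winning strategy.
\item Otherwise we take any $X$-consistent play from $v'$, and no negotiation game is ongoing.
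\end{itemize}
Consider a subgame whose plan is lost by $i$. This plan avoids $X\cap V_i$, so the first deviation of $i$ falls under one of the first two rules and leads to a plan that he loses. For $e=\w$ we conclude with Proposition~\ref{prop:known}(1). For $e=\s$, as long as only $i$ deviates, all later plans come from one negotiation game in which Prover follows a winning strategy. Hence $i$ loses, whether he deviates finitely or infinitely often.
\end{proof}

\begin{corollary}\label{cor:movers}
A play that is won by every player who owns one of its vertices is the outcome of an SPE.
\end{corollary}

\begin{proof}
Such a play is $X$-consistent for every $X$.
\end{proof}

\section{Time complexity of the constraint problem}\label{sec:time}

\begin{thm}\label{thm:main}
Consider a row of Table~\ref{tab:bases} and its base $\beta$.
\begin{enumerate}
\item The constraint problem can be solved in deterministic time $\Os(\beta^n)$, where the polynomial factor does not depend on $k$ or $d$.
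\item Unless SETH fails, there is no $\varepsilon>0$ for which it can be solved in time $\Os((\beta-\varepsilon)^n)$. This holds for each fixed value of $k$ or $d$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:spe}
For Reachability and Safety objectives, and for Rabin, Streett and Muller objectives with $k$ or $d$ fixed, the constraint problem for SPEs can be solved in time $\Os(\beta^n)$. Unless SETH fails, it cannot be solved in time $\Os((\beta-\varepsilon)^n)$ for any $\varepsilon>0$.
\end{thm}

In Theorem~\ref{thm:spe} the degree of the polynomial may depend on $k$ or $d$. We prove the upper bounds of both theorems first, and then the lower bounds.

\paragraph{Upper bounds for prefix-independent objectives}
A \emph{query} consists of a set $X$, a vertex $u$ and thresholds $x\le y$. It asks for an $X$-consistent play from $u$ with a payoff between $x$ and $y$. We allow queries in graphs from which some vertices have been deleted. Whether $u\in\Pun^\w_i(X)$ is a query whose only constraint is that $i$ loses. By Theorem~\ref{thm:charac}, the constraint problem is therefore solved by the following \emph{decision algorithm}:
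\begin{itemize}
\item compute $X^\w$ by iterating $\Phi^\w$, with $\mathcal O(n|V|^2)$ queries;
\item answer the final query $(X^\w,v_0,x,y)$.
\end{itemize}
The next lemma thus proves Theorem~\ref{thm:main}(1) for the last four rows of the table.

\begin{lemma}\label{lem:query}
For Rabin, Streett, Muller, Co-B\"uchi and Parity objectives, a query can be answered in time $\Os(\beta^n)$.
\end{lemma}

\begin{proof}
Call a set of plays \emph{simple} if it consists of the plays that avoid a given set of vertices and satisfy a given Streett objective. An intersection of simple sets is simple. By Proposition~\ref{prop:known}(4), we can test in polynomial time whether a simple set contains a play from $u$.

Suppose that $\Obj_i$ is a union of $c_i^+$ Streett objectives and that its complement is a union of $c_i^-$ Streett objectives. Let $\mathrm{Av}_i$ be the set of plays that avoid $X\cap V_i$. The query asks for a play that belongs, for every $i$, to
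\begin{equation}\label{eq:cases}
\Obj_i\ \text{ if } x_i=1,\qquad \mathrm{Av}_i\setminus\Obj_i\ \text{ if } y_i=0,\qquad \Obj_i\cup\,\mathrm{Av}_i\ \text{ otherwise.}
\end{equation}
These are unions of $c_i^+$, $c_i^-$ and $c_i^++1$ simple sets respectively. We try all ways of choosing one simple set per player. It remains to check that $\max(c_i^++1,c_i^-)\le\beta$.

Streett pairs can express that a set $F$ is visited infinitely often, by $(V,F)$, or finitely often, by $(F,\emptyset)$. Hence a single Rabin pair is a Streett objective. This gives $(c_i^+,c_i^-)=(k,1)$ for Rabin objectives and $(1,k)$ for Streett objectives. A Parity objective is a Streett objective, with one pair for each odd color, which requires a larger even color. The same holds for its complement, so $(c_i^+,c_i^-)=(1,1)$. Co-B\"uchi objectives are Parity objectives.

For Muller objectives, we first try each vertex $z$ and add the requirement that $z$ be visited infinitely often. Only the sets of colors that contain $\Omega_i(z)$ now matter for player $i$. By the symmetric chain decomposition~\cite{BTK51}, these sets can be partitioned into $\binom{d-1}{\lfloor(d-1)/2\rfloor}=\beta-1$ chains for inclusion. Split each chain into its members inside $\F_i$ and its members outside $\F_i$. For a chain $S_1\subset\dots\subset S_r$, the set of colors seen infinitely often belongs to the chain if and only if:
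\begin{itemize}
\item the colors outside $S_r$ are seen finitely often, and all colors of $S_1$ are seen infinitely often;
\item for each $l\ge2$, if some color of $S_l\setminus S_{l-1}$ is seen infinitely often, then so are all colors of $S_l$.
\end{itemize}
This is a Streett objective of polynomial size, so $c_i^+,c_i^-\le\beta-1$. After discarding unused colors we have $d\le|V|$. The chains are built in time $2^dd^{\mathcal O(1)}$, which is $\Os(\beta)$ because $2^{d-1}\le d\beta$.
\end{proof}

For SPEs we run the same algorithm with $\Phi^\s$ in place of $\Phi^\w$. The next lemma gives the upper bound of Theorem~\ref{thm:spe} for prefix-independent objectives.

\begin{lemma}\label{lem:nego}
For Rabin, Streett and Muller objectives with $k$ or $d$ fixed, $\Pun^\s_i(X)$ can be computed in time $\Os(\beta^n)$.
\end{lemma}

\begin{proof}
Label each vertex with its color for player $i$, or with its memberships in the sets of his pairs. There is a constant number of labels, and the labels seen infinitely often determine whether $i$ loses. So the plays lost by $i$ are recognized by a deterministic parity automaton of constant size~\cite{GTW02}. Let $Q$ be its set of states, $q_0$ its initial state, and $1,\dots,r$ the priorities of its transitions.

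We let the positions of the negotiation game be the pairs $(u,q)\in V\times Q$. A move $(h,v')$ of Challenger leads from $(u,q)$ to $(v',q')$, where $q'$ is reached from $q$ by reading $h$. Its priority is the largest priority met while reading $h$. This is a parity game, and $u\in\Pun^\s_i(X)$ if and only if Prover wins from $(u,q_0)$. By the fixpoint formula for parity games~\cite{EJ91}, her winning region is
\[
\theta_rZ_r\cdots\theta_1Z_1.\ \Pre(Z_1,\dots,Z_r).
\]
Here $\theta_\pi$ is a greatest fixpoint for even $\pi$ and a least fixpoint for odd $\pi$. The set $\Pre(Z_1,\dots,Z_r)$ contains the positions with a proposal against which, for every $\pi$, all moves of priority $\pi$ lead to $Z_\pi$. Plain iteration evaluates $\Pre$ at most $(|V||Q|+1)^r$ times, which is polynomial.

To test whether $(u,q)\in\Pre(Z_1,\dots,Z_r)$, we use the product graph with vertices $(v,q',\pi)$. It records the state $q'$ and the largest priority $\pi$ obtained by reading, from $q$, the history up to and including $v$. Delete $(v,q',\pi)$ when $v\in V_i$ has a successor $v'$ with $(v',q')\notin Z_\pi$. The desired proposals are exactly the $(X,i)$-proposals of the remaining graph. Lifting the objectives to the product does not change $k$ or $d$, so Lemma~\ref{lem:query} applies.
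\end{proof}

\paragraph{Upper bounds for Reachability and Safety objectives}
Let $F_i$ be the set that player $i$ wants to visit or to avoid, and let $\hit(v)=\{i\mid v\in F_i\}$. The \emph{extended game} has the vertices $(v,I)$ with $\hit(v)\subseteq I\subseteq\Pi$, and $(v,I)$ has the same owner as $v$. For each $(v,v')\in E$ it has an edge from $(v,I)$ to $(v',I\cup\hit(v'))$. The vertices with second component $I$ form \emph{layer} $I$, and the layers $I'\supsetneq I$ are called \emph{higher}.

Every play eventually stays in one layer $J$. We then say that it \emph{ends} in $J$, and its set of losers is $L(J)=\Pi\setminus J$ for Reachability and $L(J)=J$ for Safety. These are B\"uchi and Co-B\"uchi objectives, so Theorem~\ref{thm:charac} applies. The plays from $v_0$ correspond bijectively to the plays from $(v_0,\hit(v_0))$, with the same payoffs. The two games thus have the same equilibria.

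\begin{lemma}\label{lem:layers}
For Reachability and Safety objectives, the constraint problems for weak SPEs and for SPEs can be solved in time $\Os(3^n)$.
\end{lemma}

\begin{proof}
Let $e\in\{\w,\s\}$. By Proposition~\ref{prop:known}(2), we need $e=\s$ only for Safety. We process the layers $I$ by decreasing size. On each layer we compute $X^e$, the sets $\Pun^e_i(X^e)$, and a table $\Ok(u,J)$ for all $J\supseteq I$. The table tells whether some $X^e$-consistent play from $u$ ends in $J$. By Theorem~\ref{thm:charac}, its entries for $u=(v_0,\hit(v_0))$ solve the problem. We spend time $\Os(2^{n-|I|})$ on layer $I$, and $\sum_I2^{n-|I|}=3^n$.

The restriction of $\Phi^e(X)$ to layer $I$ depends only on the restriction of $X$ to this layer and the higher ones. So we obtain $X^e$ on layer $I$ by iterating $\Phi^e$ on this layer from $\emptyset$, while keeping $X$ equal to $X^e$ on the higher layers. This takes at most $|V|+1$ rounds, and $X\subseteq X^e$ throughout.

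We use the following \emph{search}. Given $J\supseteq I$ and a subset $B$ of layer $I$, it finds the vertices of layer $I$ from which some $X$-consistent play avoids $B$ and ends in $J$. Delete from layer $I$ the set $B$ and the vertices of $X$ owned by players of $L(J)$. If $J=I$, look for an infinite path in what remains. If $J\ne I$, look for a path to a vertex that has a higher successor $u'$ with $\Ok(u',J)$. A search takes polynomial time, and there are $2^{n-|I|}$ choices of $J$. With $B=\emptyset$, the searches give $\Pun^\w_i(X)$ on layer $I$. After the last round they also give the table. This settles the case $e=\w$.

It remains to compute $\Pun^\s_i(X)$ on layer $I$ for Safety. If $i\in I$, then $i$ loses every play from this layer. Since $X\subseteq X^\s$, Prover always has a proposal, so she wins from the whole layer.

Now let $i\notin I$, and let $P$ be the part of $\Pun^\s_i(X)$ in the higher layers, which is already known. For a subset $Y$ of layer $I$, let $B_Y$ be the set of vertices of player $i$ in layer $I$ that have a successor outside $Y\cup P$. Let $\Psi(Y)$ be the set of vertices of layer $I$ from which some $(X,i)$-proposal avoids $B_Y$. The map $\Psi$ is monotone, and it is evaluated by one search for each $J\supseteq I$ that contains $i$. Its least fixpoint $Y^*$ is reached in at most $|V|$ iterations. We claim that $Y^*$ is the part of $\Pun^\s_i(X)$ in layer $I$.

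An $(X,i)$-proposal avoids $X\cap V_i$, and $X$ agrees with $\Phi^\s(X)$ on the higher layers. So the vertices of $i$ that it visits in those layers have all their successors in $P$. Hence from $Y^*$, Prover can force each move of Challenger to lead to $P$ or to a vertex that entered $Y^*$ at an earlier iteration, and she wins. From any other vertex of layer $I$, Challenger can answer each proposal by moving from a vertex of $B_{Y^*}$ to a vertex outside $Y^*\cup P$. Then Prover gets stuck, or a higher vertex outside $P$ is reached, or the play stays in layer $I$ forever and is won by $i$. So Prover has no winning strategy.
\end{proof}

\paragraph{Lower bounds}
Our reductions go through nondeterministic branching programs.

\begin{defi}[Program]
A \emph{program} with $m$ variables and a domain of $D$ values is a directed acyclic graph with two distinct vertices $\vin$ and $\vout$. Some of its other vertices are labeled by \emph{tests} $(j,c)$, where $j\in\{1,\dots,m\}$ and $c$ is a value. It \emph{accepts} an assignment $(a_1,\dots,a_m)$ if there is a path from $\vin$ to $\vout$ on which every test $(j,c)$ satisfies $a_j=c$. It is \emph{satisfiable} if it accepts some assignment.
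\end{defi}

Equivalently, a program is satisfiable if it has a \emph{coherent} path from $\vin$ to $\vout$, that is, one without two tests of the same variable with different values. We may assume that every vertex lies on a path from $\vin$ to $\vout$. Series and parallel composition of programs express conjunction and disjunction.

\begin{lemma}\label{lem:encode}
Fix a row of Table~\ref{tab:bases}, including $k$ or $d$. There is a function $b(D)=(1+o(1))\log_\beta D$ with the following property. For each fixed $D$, a program with $m$ variables and $D$ values can be transformed in polynomial time into a game with at most $m\,b(D)+2$ players and thresholds such that:
\begin{itemize}
\item[(C)] if the program is satisfiable, then some SPE meets the thresholds;
\item[(S)] if some weak SPE meets the thresholds, then the program is satisfiable.
\end{itemize}
\end{lemma}

Let us first derive the lower bounds of Theorems~\ref{thm:main} and~\ref{thm:spe}. Suppose that one of the problems can be solved in time $\Os((\beta-\varepsilon)^n)$, with $0<\varepsilon<1$. Choose $\delta>0$ and a large constant $g$ such that $b(2^g)\log_2(\beta-\varepsilon)\le(1-\delta)g$. Given a CNF formula $\varphi$ with $N$ variables, group its variables into $m=\lceil N/g\rceil$ blocks, each seen as one variable with $2^g$ values. A literal is the disjunction of the tests of its block that make it true. So $\varphi$ is expressed by a program of size $\mathcal O(2^g|\varphi|)$. By Lemma~\ref{lem:encode}, its satisfiability can be decided in time
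\[
(\beta-\varepsilon)^{m\,b(2^g)+2}\,|\varphi|^{\mathcal O(1)}\le 2^{(1-\delta)N}|\varphi|^{\mathcal O(1)},
\]
which contradicts SETH.

\begin{proof}[Proof of Lemma~\ref{lem:encode} for Reachability and Safety]
Let $t\ge1$ be least such that $(3t)!/(t!)^3\ge D$, and put $b(D)=3t$. This multinomial coefficient is the largest of at most $(3t+1)^2$ terms whose sum is $3^{3t}$. Hence $b(D)=(1+o(1))\log_3D$.

Each variable $j$ gets a team $\Pi_j$ of $3t$ players, and we identify its values with distinct pairs $(A,B)$ of disjoint $t$-subsets of $\Pi_j$. There are two more players, Solver and Tester. Solver owns all vertices unless stated otherwise. The graph has three sinks $\top$, $\bot$ and $\goal$, each with a self-loop, and three successive parts.
\begin{enumerate}
\item For $j=1,\dots,m$ in turn, Solver chooses a $t$-subset $A_j$ of $\Pi_j$ by passing through a vertex $\alpha_{j,A_j}$.
\item The program is traversed. Each test $(j,(A,B))$ is replaced by a path with one vertex for each $a\in A$ and one for each $b\in B$ (Figure~\ref{fig:test}). The vertex for $a$ is owned by Tester. It has an extra edge to a vertex $q_a$, which is owned by $a$ and has the successors $\top$ and $\bot$. The vertex for $b$ is owned by $b$ and has an extra edge to $\top$.
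\item For $j=1,\dots,m$ in turn, Solver chooses a $t$-subset $B_j$ of $\Pi_j$ by passing through a vertex $\gamma_{j,B_j}$. The play then moves to $\goal$.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,v/.style={draw,rounded corners,minimum size=7mm}]
\node (l) at (-2,0) {$\cdots$};
\node[v] (T) at (0,0) {Tester};
\node (m) at (2,0) {$\cdots$};
\node[v] (b) at (4,0) {$b$};
\node (r) at (6,0) {$\cdots$};
\node[v,label=below:$q_a$] (q) at (0,-1.3) {$a$};
\node[v] (bot) at (-2,-1.3) {$\bot$};
\node[v] (top) at (4,-1.3) {$\top$};
\draw[->] (l)--(T); \draw[->] (T)--(m); \draw[->] (m)--(b); \draw[->] (b)--(r);
\draw[->] (T)--(q); \draw[->] (q)--(bot); \draw[->] (q)--(top); \draw[->] (b)--(top);
\draw[->] (bot) to[loop left] (bot); \draw[->] (top) to[loop right] (top);
\end{tikzpicture}
\caption{The vertices for $a\in A$ and $b\in B$ in a test. Vertices other than the sinks show their owner.}\label{fig:test}
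\end{figure}

The sets that define the objectives are the following.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & Player $i\in\Pi_j$ & Tester & Solver\\ \hline
Reachability & $\{\alpha_{j,A}\mid i\in A\}\cup\{\gamma_{j,B}\mid i\in B\}\cup\{\top\}$ & $\{\top\}$ & $\{\goal\}$\\ \hline
Safety & $\{\alpha_{j,A}\mid i\in A\}\cup\{\gamma_{j,B}\mid i\notin B\}\cup\{\bot\}$ & $\{\bot,\goal\}$ & $\{\top,\bot\}$\\ \hline
\end{tabular}
\end{center}
In both versions, Solver wins exactly the plays that reach $\goal$, and Tester wins exactly those that reach $\top$. Whether a player of $A_j$ wins is settled in the first part. A player of $\Pi_j\setminus A_j$ wins if and only if the play reaches $\top$, or it reaches $\goal$ and he belongs to $B_j$. The only constraint is that Solver wins.

(S) The outcome of the weak SPE reaches $\goal$, so Tester loses it. Consider a test $(j,(A,B))$ that it traverses. Suppose that some $a\in A$ is not in $A_j$. If Tester deviates to $q_a$, then $a$ must move to $\top$, because he wins there and loses in $\bot$. This one-shot deviation is profitable for Tester, a contradiction. Hence $A\subseteq A_j$, and $A=A_j$ by cardinality. Each $b\in B$ is therefore outside $A_j$ and can win by moving to $\top$. So he wins the outcome, which means that $b\in B_j$. Hence $B=B_j$. All traversed tests of $j$ thus have the value $(A_j,B_j)$, and the traversed path is coherent.

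(C) Let the program accept the assignment $(A_j,B_j)_j$. The players follow the play that makes these choices and traverses an accepting path. Everyone who moves along it wins it, except Tester. If Tester leaves it for $q_a$, then $a$ belongs to some $A_j$ and is indifferent, and we let him move to $\bot$. After any other first deviation, the players use an SPE of the subgame, obtained by backward induction. No subgame has a profitable deviation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:encode} for the other objectives]
Put $b(D)=\lceil\log_\beta D\rceil$. Writing the values in base $\beta$ replaces each variable by $b(D)$ variables, and each test by a series of tests. So it suffices to treat programs with $\beta$ values, using one player $j$ for each variable $j$ and one more player $0$.

We add an edge from $\vout$ to $\vin$ and start in $\vin$. Player $0$ owns all vertices unless stated otherwise. For (C), we take the play that repeats a coherent path forever, and we check the hypothesis of Corollary~\ref{cor:movers}. For (S), the outcome will visit $\vin$ infinitely often. It then contains a path from $\vin$ to $\vout$ all of whose vertices are visited infinitely often. So it suffices to show that no two tests of one variable with different values are both visited infinitely often. Let $R_{j,c}$ be the set of tests $(j,c')$ with $c'\ne c$.

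\emph{Rabin.} The values are $0,\dots,k$. Player $j$ has the pairs $(V,R_{j,c})$ for $c=1,\dots,k$. He owns the tests $(j,c)$ with $c\neq0$, and each of them has an extra edge to a sink $\top$. Note that $j$ wins in $\top$. Player $0$ has the pair $(V,\{\top\})$, and the only constraint is that he wins.

If a repeated coherent path visits a vertex of $j$, then all its tests of $j$ have the same value $c\ne0$, and $j$ wins. This gives (C). If two tests of $j$ with different values are visited infinitely often, then $j$ loses. He owns one of them, where moving to $\top$ is profitable. This gives (S).

For $k=1$ all these objectives are Co-B\"uchi objectives. This also covers Co-B\"uchi and Parity objectives, and Streett objectives with one pair.

\emph{Streett, $k\ge2$.} The values are $1,\dots,k$. Player $0$ wins every play. Player $j$ has the pairs $(V,R_{j,c})$ for $c=1,\dots,k$, and is constrained to lose. He loses if and only if all tests of $j$ that are visited infinitely often have the same value. This gives both (C) and (S).

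\emph{Muller.} Let $r=\lfloor(d-1)/2\rfloor$. The values are the $r$-subsets of $\{2,\dots,d\}$ and one more value $*$. A test $(j,S)$ with $S\ne*$ becomes a path. Its first vertex is owned by $j$ and has an extra edge to a sink $\top$, and its other vertices carry the colors of $S$ for player $j$. A test $(j,*)$ becomes a path that carries all the colors $2,\dots,d$ for player $j$. All remaining vertices have color $1$ for player $j$, and
\[
\F_j=\{\{1\}\cup S\mid S\subseteq\{2,\dots,d\},\ |S|\le r\}.
\]
Player $0$ has color $2$ on $\top$ and color $1$ elsewhere, with $\F_0=\{\{1\}\}$. The only constraint is that he wins.

If a repeated coherent path visits a vertex of $j$, then $j$ sees color $1$ and exactly $r$ other colors, and he wins. This gives (C). Two tests of $j$ with different values together carry more than $r$ colors other than $1$, and one of them contains a vertex of $j$. If both are visited infinitely often, then $j$ loses, and moving to $\top$ is profitable. This gives (S).
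\end{proof}

\section{The number of players as the only parameter}\label{sec:param}

We now let the numbers of pairs and colors be unbounded. Let \textsc{Program-Sat} be the satisfiability problem for programs, with the domain listed in the input and the number $m$ of variables as the parameter.

\begin{thm}\label{thm:param}
Consider the constraint problem with parameter $n$.
\begin{enumerate}
\item For Streett objectives it is W[P]-complete. If no player is constrained to lose, it can be solved in time $\Os(2^n)$.
\item For Rabin objectives it is W[P]-hard, and Turing reducible to a problem in W[P].
\item For Muller objectives it is Turing reducible to \textsc{Program-Sat}. Conversely, \textsc{Program-Sat} reduces to it, even when each $\F_i$ contains a single set. \textsc{Program-Sat} is W[SAT]-hard and belongs to W[P].
\end{enumerate}
In particular, for Rabin and for Streett objectives the problem is in FPT if and only if $\mathrm{FPT}=\mathrm{W[P]}$. For Muller objectives it is in FPT if and only if \textsc{Program-Sat} is.
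\end{thm}

The theorem follows from the next three lemmas.

\begin{lemma}
The hardness claims of items 1 and 2 hold.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a monotone circuit with inputs $\xi_1,\dots,\xi_D$, and let $1\le m\le D$. By monotonicity, we may ask for a satisfying assignment with \emph{at most} $m$ true inputs.

The graph has an initial vertex $v_0$, one vertex for each gate or input of $\Gamma$, and a vertex $(j,c)$ for all $1\le j\le m$ and $1\le c\le D$. There are edges in both directions between $v_0$ and every other vertex. Let $\mathcal P_j$ consist of the pairs $(V,\{(j,c')\mid c'\ne c\})$ for $c=1,\dots,D$. Let $\mathcal P_\Gamma$ consist of the pairs
\begin{itemize}
\item $(V,\{o\})$, where $o$ is the output gate;
\item $(\{g\},\{g'\})$ for each AND gate $g$ and each argument $g'$ of $g$;
\item $(\{g\},\{g'\mid g'\text{ is an argument of }g\})$ for each OR gate $g$;
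\item $(\{\xi_c\},\{(j,c)\mid 1\le j\le m\})$ for each input $\xi_c$.
\end{itemize}
We claim that the instance is positive if and only if some play satisfies the Streett objective $\mathcal P_\Gamma$ and all the Rabin objectives $\mathcal P_j$.

Suppose that making $\xi_{c_1},\dots,\xi_{c_m}$ true satisfies $\Gamma$. Take a play that visits infinitely often exactly $v_0$, the vertices $(j,c_j)$, and the true inputs and gates. It has the required properties.

Conversely, let $\rho$ be such a play. For each $j$, at most one vertex $(j,c)$ is in $\Inf(\rho)$. Make $\xi_c$ true when some $(j,c)$ is in $\Inf(\rho)$, so that at most $m$ inputs are true. By induction on the circuit, every input or gate in $\Inf(\rho)$ is true, and $o\in\Inf(\rho)$. This proves the claim.

Now let player $0$ own all vertices and win every play. By Corollary~\ref{cor:movers}, every play is the outcome of an SPE. Give the pairs $\mathcal P_j$ to player $j$ and the pairs $\mathcal P_\Gamma$ to player $m+1$. With Streett objectives, we require that players $1,\dots,m$ lose and that player $m+1$ wins. With Rabin objectives, we require the opposite. Both games have $m+2$ players.
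\end{proof}

\begin{lemma}
The upper bounds of items 1 and 2 hold.
\end{lemma}

\begin{proof}
For Rabin and Streett objectives, a query can be answered by guessing one simple set of~\eqref{eq:cases} per player, followed by a polynomial test. This uses $\mathcal O(n\log|\G|)$ guessed bits, so answering queries is a problem in W[P]. The decision algorithm asks polynomially many queries, which proves item 2.

With Streett objectives, a player has at most two simple sets unless he is constrained to lose. In that case he has at most $|\G|$ of them. A query with at most one such player thus takes deterministic time $\Os(2^n)$. All queries used to compute $X^\w$ are of this kind. Only the final query needs a guess, so the problem is in W[P]. If $y=(1,\dots,1)$, the final query takes time $\Os(2^n)$ as well.
\end{proof}

\begin{lemma}
Item 3 holds.
\end{lemma}

\begin{proof}
\emph{Complexity of \textsc{Program-Sat}.} Guessing an assignment shows membership in W[P]. For hardness, take a formula over $\xi_1,\dots,\xi_D$ in negation normal form and an integer $m$. The program has variables $a_1,\dots,a_m\in\{1,\dots,D\}$, which name the true variables of the formula. It expresses that the $a_j$ are pairwise distinct and that the formula holds, using
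\[
a_j\ne a_{j'}\equiv\bigvee_{c\ne c'}(j,c)\wedge(j',c'),\qquad
\xi_c\equiv\bigvee_j(j,c),\qquad
\neg\xi_c\equiv\bigwedge_j\bigvee_{c'\ne c}(j,c').
\]
Series and parallel composition give a program of polynomial size.

\emph{From programs to games.} Let the values be $1,\dots,D$, with $D\ge2$. Add an edge from $\vout$ to $\vin$, and let player $0$ own all vertices and win every play. Replace each test $(j,c)$ by a path that carries the colors $\{1,\dots,D\}\setminus\{c\}$ for player $j$. All remaining vertices have color $D+1$ for him, and $\F_j=\{\{1,\dots,D+1\}\}$. Player $j$ wins if and only if two tests of $j$ with different values are visited infinitely often. As in the proof of Lemma~\ref{lem:encode}, the program is satisfiable if and only if players $1,\dots,m$ all lose in some weak SPE.

\emph{From games to programs.} It suffices to turn a query $(X,u,x,y)$ into a program with $n$ variables in polynomial time. Let $\mathcal L_i$ consist of the set of all colors of player $i$, the sets $F\in\F_i$, and the sets $F\setminus\{c\}$ with $c\in F\in\F_i$. This family has polynomial size.

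An assignment gives each player $i$ a bit $p_i$ and a set $U_i\in\mathcal L_i$. Let $H$ be the graph obtained by deleting $X\cap V_i$ for all $i$ with $p_i=0$. Let $H'$ be obtained from $H$ by deleting each $v$ such that $\Omega_i(v)\notin U_i$ for some $i$. Call the assignment \emph{valid} if $x\le p\le y$ and $H'$ has a strongly connected component $K$ that contains a cycle, is reachable from $u$ in $H$, and satisfies
\[
\Omega_i(K)\in\F_i\iff p_i=1\qquad\text{for all }i.
\]
A valid assignment gives a positive answer to the query: go to $K$ within $H$, and then visit all of $K$ infinitely often.

Conversely, let $\rho$ witness a positive answer, with payoff $p$, and let $C=\Inf(\rho)$. Choose $U_i$ minimal for inclusion among the members of $\mathcal L_i$ that contain $\Omega_i(C)$. The play $\rho$ stays in $H$, and $C$ lies in a component $K$ of $H'$. So $\Omega_i(C)\subseteq\Omega_i(K)\subseteq U_i$. If $p_i=1$, then $\Omega_i(C)\in\mathcal L_i$, so the three sets are equal and $\Omega_i(K)\in\F_i$. Suppose that $p_i=0$ and $\Omega_i(K)\in\F_i$. Then there is a color $c\in\Omega_i(K)\setminus\Omega_i(C)$, and $\Omega_i(K)\setminus\{c\}$ contradicts the minimality of $U_i$. Hence the assignment is valid.

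Validity can be decided in logarithmic space using reachability tests in $H$ and $H'$. These graphs are themselves computable in logarithmic space from the query and the assignment. As NL is closed under complement~\cite{Imm88,Sze88}, validity is decided by an NL machine, which we equip with a step counter. Fix the query, and consider the acyclic graph of configurations of this machine. Whenever the machine reads the value assigned to a player $i$, branch over all possible values $c$, each through a test $(i,c)$. Take the initial configuration as $\vin$, and connect the accepting configurations to $\vout$. This program is built in polynomial time and accepts exactly the valid assignments.
\end{proof}

In all the games built in this section, one player makes every move and always wins. The hardness results of Theorem~\ref{thm:param} therefore also hold for SPEs and for Nash equilibria.

\section{Conclusion and future work}\label{sec:conc}

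We have determined, under SETH, the optimal exponential dependence on the number of players of the constraint problem for weak SPEs, for every class of objectives that is intractable in the classification of~\cite{BBGR18}. We have also shown that the size of Rabin, Streett and Muller objectives cannot be dropped from the parameters unless $\mathrm{FPT}=\mathrm{W[SAT]}$.

Two questions remain open. First, for Rabin and Muller objectives, the upper bounds of Theorem~\ref{thm:param} are Turing reductions, because the decision algorithm asks polynomially many hard queries. We do not know whether many-one reductions suffice. Second, our base for Muller objectives is optimal in the worst case over all conditions with $d$ colors. It would be interesting to find the optimal base for each individual Muller condition.

\end{document}
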